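\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{How Deeply Can Light-Meson Exchange Bind $Z_b(10610)$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Meson-exchange calculations disagree on whether $B\bar B^*$
has an isovector bound state, and each of them relies on a chosen
form factor and a range of cutoffs. We derive bounds which hold for
all the usual form factors and all cutoffs at once. In the model with
$\pi$, $\sigma$ and electric $\rho$, $\omega$ exchange, including the
tensor force and the $B^*\bar B^*$ channel, we prove that the binding
energy of $Z_b(10610)$ is at most $0.35$ times that of
$T_{cc}(3875)$. The pion coupling is arbitrary, and the $\sigma$
coupling may be as large as 2, against the customary 0.76. The
measured $T_{cc}$ mass then limits the binding of $Z_b(10610)$ to
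$0.4$ MeV. For arbitrary magnetic couplings, in the single-channel
approximation, a sum rule which also involves $X(3872)$ gives a limit
of $0.72$ MeV. It also gives a limit of $2.2$ MeV for $Z_c(3900)$,
whatever the $\sigma$ coupling. The isoscalar bottom partners of
$X(3872)$ and $T_{cc}$, in contrast, are shown to be bound at least
as deeply as the charmed states.
\end{abstract}

\maketitle

\section{Introduction}

QCD allows color singlets other than $q\bar q$ and $qqq$, and a pair
of heavy mesons held together like the deuteron is one of the
simplest \cite{Tornqvist}. Several candidates are now known close to
two-meson thresholds. They include the isoscalars $X(3872)$
\cite{BelleX} and $T_{cc}(3875)$ \cite{LHCb}, and the isovectors
$Z_c(3900)$ \cite{BES}, $Z_b(10610)$ and $Z_b(10650)$ \cite{BelleZ}.
The isovectors are the harder to explain, because $\rho$ and $\omega$
exchange cancel in their channel.

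Ke, Li, Shi, Wang and Yuan \cite{Ke} solved the instantaneous
Bethe-Salpeter (BS) equation for a few cutoffs. With $g_\sigma=0.76$
they found isoscalar bound states and no isovector ones, and they
inferred that $Z_b(10610)$ is a tetraquark. Their $B\bar B^*$
equation has no pion exchange, no $D$ wave and no coupling to
$B^*\bar B^*$. Calculations with pion exchange do not agree with each
other. Isovector bound states appear in Refs.~\cite{Sun,Ohkoda}, but
not in the BS studies of $B\bar B^*$ \cite{He} and $B^*\bar B^*$
\cite{Li26}. The region of couplings and cutoffs in which binding
occurs was mapped numerically in Ref.~\cite{Yamaguchi}. Liu et al.
\cite{Liu} fixed a monopole cutoff with the mass of $X(3872)$ and
accounted for both $Z_b$ states with $g_\sigma=3.4$. Related
calibrations are used in Refs.~\cite{Chen26,Cheng26}. All these
results are numerical and refer to particular regulators. Fits to the
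line shapes, meanwhile, favor a virtual state or a resonance near
threshold \cite{Wang18,Baru19}.

In this work we remove the choice of regulator by comparing
Hamiltonians instead of solving them. Karliner, Lipkin and
T\"ornqvist \cite{KLT} observed that pion exchange is three times
weaker for $I=1$ than for $I=0$, while the kinetic energy is about
2.8 times smaller for bottom than for charm. They argued
qualitatively that $Z_b$ may therefore lie near threshold, as
$X(3872)$ does. We find that this coincidence leads to an exact
inequality if the charmed state is taken to be $T_{cc}$, which has
the same four coupled waves as $Z_b$. Writing $\E$ for a binding
energy, we prove
\begin{equation}\label{main}
\E(Z_b)\le\frac{m_{D^*}-m_D}{9\,(m_{B^*}-m_B)}\;\E(T_{cc})
\le 0.35\;\E(T_{cc})
\end{equation}
under an explicit condition on $\sigma$ exchange. Comparisons of
Hamiltonians are familiar from hadron mass inequalities
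\cite{Nussinov}. The difficulty here is that the two systems have
different hyperfine splittings and different pion ranges, and that
the tensor force has no definite sign. We handle it with a nonlinear
map of the wave functions.

We work at leading order in the heavy masses, where the instantaneous
ladder BS equation of Ref.~\cite{Ke} becomes a Schr\"odinger
equation, and we keep the physical masses in the kinetic energies and
thresholds. As in Refs.~\cite{Ke,Liu}, charm and bottom have the same
couplings and form factors. Our results are exact statements about
this class of models. They do not extend to an effective theory with
free contact terms, where the two flavors cannot be related with
controlled errors \cite{BaruHFS}.

Section II sets up the Hamiltonians and two auxiliary inequalities.
The bounds are derived in Section III and summarized in Section IV.
The elementary estimates are collected in the Appendix.

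\section{The coupled-channel formalism}

\subsection{The exchange potentials}

Light mesons couple to the spins $\boldsymbol\sigma_{1,2}$ and
isospins $\boldsymbol\tau_{1,2}$ of the light quarks. Let
$\tau=\boldsymbol\tau_1\cdot\boldsymbol\tau_2$, and let $\zeta=+1$
for a meson and an antimeson and $\zeta=-1$ for two mesons. With equal
$\rho$ and $\omega$ masses and couplings, the potential is \cite{Liu}
\begin{equation}\label{V}
V=-S+(\tau-\zeta)(U+V_M)-\zeta\tau V_\pi,\qquad
V_\pi=\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\,C_\kappa(r)
+S_{12}\,T_\kappa(r).
\end{equation}
Here $S(r)\ge0$ comes from $\sigma$ exchange and $U(r)\ge0$ from the
electric coupling of the vector mesons. The magnetic term $V_M$ is a
sum of spin-spin and tensor potentials. It is absent at leading order
for the Lagrangian of Ref.~\cite{Ke}. Until Section III\,D the radial
functions in $S$, $U$ and $V_M$ are otherwise arbitrary, provided they
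are bounded and vanish at infinity. In the three channels of interest,
\begin{align}
Z\ (I=1,\ 1^{+-}):&\quad V=-S-V_\pi,\nonumber\\
T\ (I=0,\ 1^{+}):&\quad V=-S-2U-2V_M-3V_\pi,\label{three}\\
X\ (I=0,\ 1^{++}):&\quad V=-S-4U-4V_M+3V_\pi.\nonumber
\end{align}

Of the pion form factor $F$ we require only that its square be a
superposition of Gaussians,
\begin{equation}\label{F}
F(\mathbf q)^2=F(0)^2\int_0^\infty d\nu(s)\,e^{-s\mathbf q^2},
\end{equation}
where $\nu$ is a probability measure with $\int s^{-3/2}d\nu<\infty$.
This covers the monopole, all higher multipoles and the Gaussian, at
any cutoff. With $\phi_t(r)=(4\pi t)^{-3/2}e^{-r^2/4t}$, the smeared
delta and Yukawa functions are
\begin{equation}\label{Y}
n=\int d\nu(s)\,\phi_s,\qquad
Y_\kappa=\int d\nu(s)\int_0^\infty dt\,e^{-\kappa^2t}\phi_{s+t},
\end{equation}
and the pion potentials are
\begin{align}
C_\kappa&=\frac\gamma3\,(\kappa^2Y_\kappa-a\,n),\nonumber\\
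T_\kappa&=\frac\gamma3\Big(Y_\kappa''-\frac{Y_\kappa'}r\Big)
=\frac\gamma3\int d\nu(s)\int_0^\infty dt\,e^{-\kappa^2t}\,
\frac{r^2\phi_{s+t}}{4(s+t)^2}.\label{CT}
\end{align}
The strength is $\gamma=g^2F(0)^2/2f_\pi^2$. Some authors keep the
delta term ($a=1$) and others drop it ($a=0$). We allow any $a\ge0$.

Let $m$ be the pion mass, $\delta_b=m_{B^*}-m_B$ and
$\delta_c=m_{D^*}-m_D$. In elastic pseudoscalar-vector scattering the
pion carries the energy $\delta$, so that $\kappa^2=m^2-\delta^2$.
This gives $\kappa_b=130.4$ MeV. For charm $\delta_c\simeq m$, and we
set $\kappa_c=0$ as in Ref.~\cite{Liu}. In matrix elements involving
a vector-vector state we use the static value $\kappa=m$.

Equation (\ref{CT}) shows that $T_\kappa$ is nonnegative, decreasing
and convex in $\kappa^2$. Convexity gives
$T_{\kappa_b}-T_m\le(\delta_b^2/m^2)(T_0-T_m)$, and
$\delta_b^2/m^2=0.11<1/3$. Hence, at every $r$,
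\begin{equation}\label{order}
C_0\le0,\qquad C_0\le C_\kappa,\qquad 0\le T_\kappa\le T_0,\qquad
0\le3(T_{\kappa_b}-T_m)\le T_0-T_m .
\end{equation}
The isovector bounds use no other property of the pion potential.

\subsection{The $1^+$ states of a pseudoscalar and a vector coupled
to two vectors}

Let $s_H$ and $s_l$ be the total heavy and light spins. In the $Z$
channel $C$ parity requires $s_H+s_l$ to be odd \cite{Bondar}. In the
$T$ channel Bose symmetry requires the same. Both channels therefore
contain $(s_H,s_l)=(1,0)$ and $(0,1)$, each in an $S$ and a $D$ wave.
We denote the two amplitudes by $A_0$ and $A_1$, according to $s_l$.
Each is a pair $v=(u,w)$ of reduced $S$- and $D$-wave functions, which
vanish at $r=0$ and may be taken real. The pseudoscalar-vector and
vector-vector amplitudes are
\begin{equation}\label{PQ}
P=(A_0+A_1)/\sqrt2,\qquad Q=(A_0-A_1)/\sqrt2 ,
\end{equation}
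and we write $\psi=(P,Q)$. On $A_0$ one has
$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=-3$ and $S_{12}=0$. On
$A_1$ one has $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1$ and
$S_{12}=2M$, where
\begin{equation}
M=\begin{pmatrix}0&\sqrt2\\ \sqrt2&-1\end{pmatrix}
\end{equation}
has eigenvalues $1$ and $-2$. Unmarked integrals below are over
$0<r<\infty$. Define
\begin{equation}
K[v]=\int\Big(|v'|^2+\frac{6w^2}{r^2}\Big),\qquad
\Pi_\kappa(v)=C_\kappa|v|^2-T_\kappa\,v\cdot Mv ,
\end{equation}
and $K[\psi]=K[P]+K[Q]=K[A_0]+K[A_1]$. The energy density of $-V_\pi$
can be written in two ways,
\begin{align}
W_\kappa(\psi)&=\Pi_\kappa(P)+\Pi_m(Q)+4C_m\,P\cdot Q+2T_m\,P\cdot MQ
\label{W1}\\
&=C_m(3|A_0|^2-|A_1|^2)-2T_m\,A_1\cdot MA_1\nonumber\\
&\qquad+(C_\kappa-C_m)|P|^2-(T_\kappa-T_m)\,P\cdot MP .\label{W2}
\end{align}
Let $\mu_b$ and $\mu_c$ be the reduced masses of $BB^*$ and $DD^*$.
Measured from these thresholds, the energy functionals of $Z_b$ and,
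for $V_M=0$, of $T_{cc}$ are
\begin{align}
H_Z[\psi]&=\frac{K[P]}{2\mu_b}+\frac{K[Q]}{m_{B^*}}
+\int\big[\delta_b|Q|^2-S|\psi|^2+W_{\kappa_b}(\psi)\big],\label{HZ}\\
H_T[\psi]&=\frac{K[P]}{2\mu_c}+\frac{K[Q]}{m_{D^*}}
+\int\big[\delta_c|Q|^2-(S+2U)|\psi|^2+3W_0(\psi)\big].\label{HT}
\end{align}

\subsection{Two auxiliary inequalities}

The first is Bargmann's estimate \cite{Bargmann}. Since $v(0)=0$, the
Schwarz inequality gives $|v(r)|^2\le r\int|v'|^2$. For any function
$f(r)$ it follows that
\begin{equation}\label{barg}
\int f|v|^2\le J[f]\,K[v],\qquad J[f]\equiv\int r\max(f,0).
\end{equation}

The second adapts to the tensor force the replacement $u\to|u|$, by
which one shows that a ground state has no node. For $v=(u,w)$ write
$(|u|,|w|)=|v|(\cos\theta,\sin\theta)$ with $0\le\theta\le\pi/2$, and
put
\begin{equation}\label{fold}
\hat v=|v|(\cos\hat\theta,\sin\hat\theta),\qquad
\hat\theta=\min(\theta,\theta_0),\qquad\sin\theta_0=1/\sqrt3 .
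\end{equation}
This map preserves $|v|$, makes both waves nonnegative and limits the
$D/S$ ratio to $1/\sqrt2$. We show in the Appendix that
\begin{align}
\hat v_1\cdot\hat v_2&\ge\max(v_1\cdot v_2,\,0),\label{f1}\\
K[\hat v]&\le K[v],\label{f2}\\
v\cdot Mv&\le\hat v\cdot M\hat v,\label{f3}\\
|v_1\cdot Mv_2|&\le3\,\hat v_1\cdot M\hat v_2 .\label{f4}
\end{align}

\section{Analytical results}

We define the binding energy $\E\ge0$ of a channel by
$-\E=\inf H[\psi]/\|\psi\|^2$, where $\|\psi\|^2=\int|\psi|^2$. A
bound state exists if and only if $\E>0$.

The isospin-averaged masses are $m_D=1867.25$, $m_{D^*}=2008.55$,
$m_B=5279.55$, $m_{B^*}=5324.75$ and $m=138.0$ MeV \cite{PDG}. They
give $\delta_c=141.3$, $\delta_b=45.2$, $\mu_c=967.66$ and
$\mu_b=2651.0$ MeV. The averaged $DD^*$ threshold is at $3875.8$ MeV,
while $T_{cc}$ lies at $3874.7$ MeV \cite{LHCb} and $X(3872)$ at
$3871.6$ MeV \cite{PDG}. We therefore call a set of parameters
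acceptable if it does not overbind these states,
\begin{equation}\label{data}
\E(T_{cc})\le1.1\ {\rm MeV},\qquad \E(X)\le4.2\ {\rm MeV}.
\end{equation}
This does not assume that either state is a pure molecule, since
mixing with heavier compact configurations can only lower the ground
state further.

\subsection{The isovector state with coupled channels}

Here $V_M=0$. From an arbitrary $Z_b$ wave function $\psi$ we
construct a trial function for $T_{cc}$ in two steps.

The first step removes the difference between the pion ranges. Apply
the map (\ref{fold}) to $A_0$ and $A_1$ separately, and define
\begin{equation}
p=(\hat A_0+\hat A_1)/\sqrt2,\qquad q=(\hat A_0-\hat A_1)/\sqrt2,
\qquad\chi=(p,q).
\end{equation}
Then $|\chi|=|\psi|$ at every $r$, and $K[\chi]\le K[\psi]$ by
Eq.~(\ref{f2}). Since $|P|^2-|Q|^2=2A_0\cdot A_1$, Eq.~(\ref{f1})
gives
\begin{equation}\label{c1}
|P|\le|p|,\qquad |q|\le|Q|,\qquad |q|\le|p| .
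\end{equation}
Expanding in $A_0$ and $A_1$ and applying Eq.~(\ref{f4}) to each term,
we also have
\begin{equation}\label{c2}
|P\cdot MP|\le3\,p\cdot Mp,\qquad
p\cdot Mp-q\cdot Mq=2\hat A_0\cdot M\hat A_1\ge0 .
\end{equation}
Now consider the four terms of Eq.~(\ref{W2}). The map leaves the
first unchanged, and by Eq.~(\ref{f3}) it does not increase the
second. For the other two, Eqs.~(\ref{order}), (\ref{c1}) and
(\ref{c2}) give
\begin{align*}
(C_{\kappa_b}-C_m)|P|^2&\ge(C_0-C_m)|P|^2\ge(C_0-C_m)|p|^2,\\
(T_{\kappa_b}-T_m)\,P\cdot MP&\le3(T_{\kappa_b}-T_m)\,p\cdot Mp
\le(T_0-T_m)\,p\cdot Mp .
\end{align*}
Thus $W_{\kappa_b}(\psi)\ge W_0(\chi)$ at every $r$. Since
$2\mu_b<m_{B^*}$,
\begin{equation}\label{step1}
H_Z[\psi]\ge\frac{K[\chi]}{m_{B^*}}
+\int\big[\delta_b|q|^2-S|\chi|^2+W_0(\chi)\big].
\end{equation}

The second step matches the hyperfine splittings. Put
\begin{equation}
\lambda=\frac{3\delta_b}{\delta_c}=0.9597,\qquad
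\tilde\chi=\big(p/\sqrt\lambda,\ \sqrt\lambda\,q\big).
\end{equation}
Because $\lambda<1$ and $|q|\le|p|$, we have
$|\chi|^2\le|\tilde\chi|^2\le|\chi|^2/\lambda$. The mixed terms of
Eq.~(\ref{W1}) are unchanged by this rescaling, so
\begin{equation}
W_0(\tilde\chi)-W_0(\chi)
=(1-\lambda)\big[\Pi_0(p)/\lambda-\Pi_m(q)\big].
\end{equation}
This is not positive. Indeed $\Pi_0(p)\le0$, and
Eqs.~(\ref{order}), (\ref{c1}) and (\ref{c2}) give
\[
\Pi_m(q)\ge C_0|q|^2-T_m\,p\cdot Mp\ge\Pi_0(p)\ge\Pi_0(p)/\lambda .
\]
Inserting $\tilde\chi$ in Eq.~(\ref{HT}) and using
$\lambda/m_{D^*}<1/(2\lambda\mu_c)$, we obtain
\begin{equation}\label{step2}
\tfrac13H_T[\tilde\chi]\le\frac{K[\chi]}{6\lambda\mu_c}
+\int\big[\delta_b|q|^2-\tfrac13(S+2U)|\chi|^2+W_0(\chi)\big].
\end{equation}

The pion and hyperfine terms cancel between Eqs.~(\ref{step1}) and
(\ref{step2}). By Eq.~(\ref{barg}), what remains satisfies
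\begin{equation}\label{diff}
H_Z[\psi]-\tfrac13H_T[\tilde\chi]\ge
\Big(k-\tfrac23J[S-U]\Big)K[\chi],\qquad
k=\frac1{m_{B^*}}-\frac1{6\lambda\mu_c}=0.0083\ {\rm GeV}^{-1}.
\end{equation}
The right side is nonnegative if
\begin{equation}\label{cond1}
J[S-U]\le0.012\ {\rm GeV}^{-1}.
\end{equation}
In that case, for every $\psi$,
\[
H_Z[\psi]\ge-\tfrac13\,\E(T_{cc})\|\tilde\chi\|^2
\ge-\frac{\E(T_{cc})}{3\lambda}\,\|\psi\|^2 .
\]
Since $3\lambda=9\delta_b/\delta_c$, we have proved the main result.

\medskip\noindent
{\bf Theorem 1.} {\it Let $V_M=0$ and let Eq.~(\ref{cond1}) hold. Then
the coupled-channel binding energies obey Eq.~(\ref{main}) for every
form factor (\ref{F}), every $\gamma\ge0$ and every $a\ge0$.}
\medskip

So $Z_b$ is unbound whenever the exchange forces alone do not bind
$T_{cc}$, and $\E(Z_b)<0.4$ MeV for all acceptable parameters which
satisfy Eq.~(\ref{cond1}).

The theorem remains true if $\gamma$ is smaller for bottom than for
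charm. As $H_Z$ is affine in $\gamma$, it is enough to check the case
in which the bottom value is zero. The four waves then decouple, and
each of them, say $u$, contributes at least
$\int(u'^2/m_{B^*}-Su^2)$. By Eqs.~(\ref{barg}), (\ref{cond1}) and
$C_0\le0$, this is at least $\frac13H_T$ evaluated on $P=(u,0)$,
$Q=0$, and hence at least $-\frac13\E(T_{cc})\int u^2$.

Some input such as Eq.~(\ref{data}) is necessary, because a small
$g_\sigma$ does not by itself prevent binding. The cutoff
$\Lambda=1.5$ GeV of Ref.~\cite{Ke} corresponds to a monopole mass
$L=\sqrt2\Lambda$, for which $n=L^3e^{-Lr}/8\pi$. Take $a=1$,
$g=0.57$ and $f_\pi=130$ MeV, so that $\gamma=9.5$ GeV$^{-2}$. The
trial function $A_0=(re^{-Lr/2},0)$, $A_1=0$, together with
$Y_\kappa\le1/4\pi r$, gives
\begin{equation}
-\E(Z_b)\le\frac{L^2}{8\mu_b}+\frac{\delta_b}2
+\frac{\gamma m^2L}{8\pi}-\frac{\gamma L^3}{64\pi}
=(0.212+0.023+0.015-0.451)\ {\rm GeV}.
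\end{equation}
With the full pion potential, this cutoff therefore binds the
isovector state by about $0.2$ GeV or more, even at $g_\sigma=0$.
Theorem 1 shows why such a solution must be rejected: it comes with a
$T_{cc}$ bound by more than $0.5$ GeV.

\subsection{When the magnetic couplings are included}

The magnetic term cancels in the isovector channel, but it changes the
binding of the states used in Eq.~(\ref{data}). It can be eliminated
exactly if the isovector state is treated in the single-channel
approximation $Q=0$, as in Refs.~\cite{Ke,Liu}. We keep the $S$-$D$
mixing and write $\E_1$ for the binding energy in this approximation.

The light spin has no expectation value in a pseudoscalar meson.
Within the pseudoscalar-vector channel, $V_\pi$ and $V_M$ therefore
act only by interchanging the pseudoscalar and the vector. The $Z$ and
$T$ states are odd under this interchange. The $X$ state, which has
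$s_H=s_l=1$, is even. Hence both operators change sign between the two
cases. If $\Omega(P)$ is the energy density of $V_M$ in the odd state,
Eq.~(\ref{three}) gives the charm functionals at $Q=0$ as
\begin{align*}
h_T[P]&=\frac{K[P]}{2\mu_c}
+\int\big[-(S+2U)|P|^2-2\Omega(P)+3\Pi_0(P)\big],\\
h_X[P]&=\frac{K[P]}{2\mu_c}
+\int\big[-(S+4U)|P|^2+4\Omega(P)+3\Pi_0(P)\big].
\end{align*}
They are restrictions of the full functionals, so they are bounded
below by $-\E(T_{cc})\|P\|^2$ and $-\E(X)\|P\|^2$. With
$\bar\E=\frac13[\E(X)+2\E(T_{cc})]$ we obtain the sum rule
\begin{equation}\label{sum}
\bar h[P]\equiv\frac{h_X[P]+2h_T[P]}3=\frac{K[P]}{2\mu_c}
+\int\big[-(S+\tfrac83U)|P|^2+3\Pi_0(P)\big]\ge-\bar\E\|P\|^2 ,
\end{equation}
in which $V_M$ does not appear.

Consider first $Z_c$. Let $e(x)$ be the lowest energy of
$K[P]/2\mu_c+\int[-S|P|^2+x\Pi_0(P)]$, so that $e(1)=-\E_1(Z_c)$. At
$x=0$ the infimum is approached on pure $S$ waves, where
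$\Pi_0=C_0u^2\le0$. Thus $e(3)\le e(0)$. The functional is affine in
$x$, so $e(1)\ge\frac23e(0)+\frac13e(3)\ge e(3)$. Finally
$e(3)\ge-\bar\E$ by Eq.~(\ref{sum}) and $U\ge0$.

For $Z_b$ we apply the map (\ref{fold}) directly to $P$.
Equations (\ref{order}), (\ref{f3}) and (\ref{f4}) give
$\Pi_\kappa(P)\ge\Pi_0(\hat P)$ for every $\kappa$. Therefore
\begin{align}
H_Z[(P,0)]&\ge\frac{K[\hat P]}{m_{B^*}}
+\int\big[-S|\hat P|^2+\Pi_0(\hat P)\big]\nonumber\\
&\ge\tfrac13\bar h[\hat P]
+\Big(k'-\tfrac23J[S-\tfrac43U]\Big)K[\hat P],\label{el}
\end{align}
where $k'=1/m_{B^*}-1/6\mu_c=0.01557$ GeV$^{-1}$. The last term is
nonnegative if
\begin{equation}\label{cond2}
J[S-\tfrac43U]\le0.023\ {\rm GeV}^{-1}.
\end{equation}
The same lower bound holds for the uncoupled isovector channel
$B^*\bar B^*(1^{+-})$, whose pion term is $\Pi_m$. It also holds for
$B\bar B(0^{++})$, which is an $S$ wave with no pion term.

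\medskip\noindent
{\bf Theorem 2.} {\it For every form factor (\ref{F}), every
$\gamma,a\ge0$ and every $V_M$,
\begin{equation}
\E_1(Z_c)\le\tfrac13\big[\E(X)+2\E(T_{cc})\big],
\end{equation}
whatever the strength of $\sigma$ exchange. If Eq.~(\ref{cond2})
holds, then also
\begin{equation}
\E_1(Z_b)\le\tfrac19\big[\E(X)+2\E(T_{cc})\big],
\end{equation}
and this bound applies as well to the uncoupled isovector channels
$B^*\bar B^*(1^{+-})$ and $B\bar B(0^{++})$.}
\medskip

For acceptable parameters the two limits are $2.2$ MeV and $0.72$ MeV.
The second covers both $Z_b(10610)$ and $Z_b(10650)$. The first shows
that raising $g_\sigma$ cannot produce a deeper $Z_c(3900)$ without
overbinding $X(3872)$ or $T_{cc}$.

\subsection{The isoscalar states}

We now keep all coupled waves and an arbitrary $V_M$, and replace
charm by bottom in the $X$ or the $T$ channel. Deeper binding has long
been expected \cite{Tornqvist,Nieves}. It does not follow from the
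larger mass alone, since the change from $\kappa=0$ to $\kappa_b$
weakens the tensor force and adds a central repulsion.

Evaluate the two functionals on the same wave function. The kinetic
and hyperfine energies of the vector-vector waves are smaller for
bottom. The potentials differ only in the elastic term, where $M\le1$
gives
\[
3\Pi_{\kappa_b}(P)-3\Pi_0(P)\le f|P|^2,\qquad
f=3(C_{\kappa_b}-C_0)+3(T_0-T_{\kappa_b}).
\]
We show in the Appendix that $J[f]\le3\gamma\kappa_b/4\pi$. By
Eq.~(\ref{barg}),
\begin{equation}
H^{\rm bottom}-H^{\rm charm}\le
-\Big(\frac1{2\mu_c}-\frac1{2\mu_b}-\frac{3\gamma\kappa_b}{4\pi}\Big)K[P].
\end{equation}
Here $1/2\mu_c-1/2\mu_b=0.328$ GeV$^{-1}$ and
$3\kappa_b/4\pi=0.0311$ GeV. Denoting the bottom states by $X_b$ and
$T_{bb}$, we conclude the following.

\medskip\noindent
{\bf Theorem 3.} {\it If $\gamma\le10.5$ {\rm GeV}$^{-2}$, then
$\E(X_b)\ge\E(X)$ and $\E(T_{bb})\ge\E(T_{cc})$ for every form factor
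(\ref{F}), every $a\ge0$ and all $S$, $U$ and $V_M$.}
\medskip

The physical value is $\gamma=9.6\,F(0)^2$ GeV$^{-2}$, and $F(0)\le1$
in the usual normalizations, so the condition is met.

\subsection{The allowed strength of $\sigma$ exchange}

It remains to express Eqs.~(\ref{cond1}) and (\ref{cond2}) through
the couplings. Let $G_\sigma$ and $G_V$ be the scalar and electric
vector couplings at zero momentum transfer. Suppose that their form
factors have a common shape of the type (\ref{F}), which may differ
from that of the pion. Then $S$ and $U$ are
$G_\sigma^2e^{-m_\sigma r}/4\pi r$ and $G_V^2e^{-m_Vr}/4\pi r$, smeared
with the same spherical probability density.

Smearing cannot increase $J$ (see the Appendix), so it suffices to
consider point sources. Let $\xi=1$ or $4/3$, with
$G_\sigma^2\le\xi G_V^2$ and $m_\sigma<m_V$. The function $S-\xi U$ is
positive only beyond the radius $r_0$ given by
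$e^{-(m_V-m_\sigma)r_0}=G_\sigma^2/\xi G_V^2$. Integrating from $r_0$
we find, for every cutoff,
\begin{equation}\label{Jb}
J[S-\xi U]\le J_\xi\equiv\frac{G_\sigma^2}{4\pi}
\Big(\frac1{m_\sigma}-\frac1{m_V}\Big)
\Big(\frac{G_\sigma^2}{\xi G_V^2}\Big)^{m_\sigma/(m_V-m_\sigma)} .
\end{equation}
Table \ref{tab} lists couplings which satisfy the two conditions. The
conditions remain true if $G_\sigma$ is lowered, or if both couplings
are lowered in proportion.

\begin{table}[htb]
\caption{Values of Eq.~(\ref{Jb}) for $G_V=3$ and $m_V=0.78$ GeV.
Theorem 1 needs $J_1\le0.012$ GeV$^{-1}$, and the bottom part of
Theorem 2 needs $J_{4/3}\le0.023$ GeV$^{-1}$.}\label{tab}
\begin{tabular}{c|cc|cc}\hline\hline
~$m_\sigma$ (GeV)~&~~$G_\sigma$~~&~$J_1$ (GeV$^{-1}$)~&
~~$G_\sigma$~~&~$J_{4/3}$ (GeV$^{-1}$)~\\ \hline
0.6&2.0&0.0082&2.5&0.0217\\
0.5&1.5&0.0108&1.8&0.0179\\ \hline\hline
\end{tabular}
\end{table}

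For $m_\sigma=0.6$ GeV and $G_V\le3$, Theorem 1 thus applies whenever
$G_\sigma\le\frac23G_V$, and Theorem 2 whenever
$G_\sigma\le\frac56G_V$. The form factor of Ref.~\cite{Ke} gives
$G_i=g_i(1-m_i^2/2\Lambda^2)$. For the values $g_\sigma=0.76$ and
$g_V=3$ used there, both conditions hold for all $\Lambda\ge0.62$ GeV.
The parameters of Ref.~\cite{Liu} have $G_\sigma>G_V$ and lie outside
this range, so there is no conflict with that work.

\section{A brief summary}

We have compared the meson-exchange Hamiltonians of the bottom and
charm systems without choosing a regulator. Ref.~\cite{Ke} found, for
a few cutoffs and without pion exchange in $B\bar B^*$, that the
isoscalar pair binds and the isovector pair does not. With the pion,
the tensor force and the coupled channels included, this pattern
becomes a set of inequalities valid at every cutoff. The states $X_b$
and $T_{bb}$ are bound at least as deeply as their charmed partners.
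Unless $\sigma$ exchange is strong, the binding energy of
$Z_b(10610)$ is at most $0.35$ times that of $T_{cc}$, which is less
than $0.4$ MeV. With arbitrary magnetic couplings the single-channel
limit is $0.72$ MeV.

The bounds have a definite scope. We have treated the coupled
isovector channels and the magnetic couplings separately, and have no
bound which includes both. We have not included $\eta$ or axial-meson
exchange, relativistic corrections, the $DD\pi$ cut or decays to
quarkonium and a pion. A state bound by less than the quoted limits is
not excluded.

Nor do the bounds exclude a virtual state or a threshold resonance of
two mesons, which is what the line shapes favor
\cite{Wang18,Baru19}. They therefore give no reason to identify
$Z_b(10610)$ with a compact tetraquark. They do provide a test. A
bound-state pole a few MeV below the $B\bar B^*$ threshold could not
be obtained in these models by any choice of form factor or cutoff. It
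would require a strong scalar attraction or dynamics beyond those
considered here.

\appendix
\section{Elementary estimates}

{\it Proof of Eqs.~(\ref{f1}) and (\ref{f2}).} Replacing all
components by their moduli does not decrease a scalar product, so
$v_1\cdot v_2\le|v_1||v_2|\cos(\theta_1-\theta_2)$. Since
$|\hat\theta_1-\hat\theta_2|\le|\theta_1-\theta_2|\le\pi/2$,
Eq.~(\ref{f1}) follows. Lengths are preserved, so this also gives
$|\hat v_1-\hat v_2|\le|v_1-v_2|$. Hence $\hat v(r)$ is absolutely
continuous when $v(r)$ is, and $|\hat v'|\le|v'|$ almost everywhere.
Together with $0\le\hat w\le|w|$ this proves Eq.~(\ref{f2}).

{\it Proof of Eq.~(\ref{f3}).} We have
\[
v\cdot Mv\le2\sqrt2|u||w|-w^2=|v|^2\big[1-3\sin^2(\theta-\theta_0)\big].
\]
For $\theta\le\theta_0$ the right side equals $\hat v\cdot M\hat v$.
For $\theta>\theta_0$ it is at most $|v|^2=\hat v\cdot M\hat v$.

{\it Proof of Eq.~(\ref{f4}).} With $\ell(v)=\sqrt2u-w/2$,
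\[
v_1\cdot Mv_2=w_1\,\ell(v_2)+w_2\,\ell(v_1).
\]
The Schwarz inequality gives $|\ell(v)|\le\frac32|v|$. The function
$\sqrt2\cos\theta-\frac12\sin\theta$ decreases on $[0,\theta_0]$ to the
value $\sqrt3/2$, so $\ell(\hat v)\ge\frac{\sqrt3}2|v|$. Thus
$|\ell(v)|\le\sqrt3\,\ell(\hat v)$. Also $|w|\le\sqrt3\,\hat w$,
because $\hat w$ equals either $|w|$ or $|v|/\sqrt3$. Multiplying the
two estimates gives Eq.~(\ref{f4}).

{\it The integral used for Theorem 3.} Gaussian integration gives
\[
\int r\,\phi_t=2t\,(4\pi t)^{-3/2},\qquad
\int\frac{r^3\phi_t}{4t^2}=2\,(4\pi t)^{-3/2}.
\]
Both decrease with $t$, so setting $s=0$ in Eqs.~(\ref{Y}) and
(\ref{CT}) yields upper bounds:
\begin{align*}
3J[C_\kappa-C_0]&\le\frac{2\gamma\kappa^2}{(4\pi)^{3/2}}
\int_0^\infty\frac{e^{-\kappa^2t}}{t^{1/2}}\,dt=\frac{\gamma\kappa}{4\pi},\\
3J[T_0-T_\kappa]&\le\frac{2\gamma}{(4\pi)^{3/2}}
\int_0^\infty\frac{1-e^{-\kappa^2t}}{t^{3/2}}\,dt=\frac{\gamma\kappa}{2\pi}.
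\end{align*}
Their sum is $3\gamma\kappa/4\pi$.

{\it Smearing does not increase $J$.} Let $f_+=\max(f,0)$, so that
$J[f]=\int d^3x\,f_+/4\pi|\mathbf x|$. For a spherical probability
density $n$ one has $(f*n)_+\le f_+*n$. Newton's theorem gives
$n*|\mathbf x|^{-1}\le|\mathbf x|^{-1}$. Hence $J[f*n]\le J[f]$. The
same theorem gives the bound $Y_\kappa\le1/4\pi r$ used in
Section III\,A.

\end{document}
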